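# Searchability of geometric scale-free networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The search information $S$ measures how much a walker must be told in order to follow a shortest path. Numerical studies have found that organized networks have larger $S$ than randomized networks with the same degrees. We prove this for clustered scale-free networks with an underlying geometry, and we calculate the difference. For degree exponent $2<\gamma<3$ and $N$ nodes, both the network and its randomization have $S\sim\ln N/(3-\gamma)$ nats, so the ratio $S/\log N$ cannot tell them apart. They separate at the next order, where the geometry costs $(1+o(1))(\ln\ln N)^2/[(3-\gamma)|\ln(\gamma-2)|]$ nats in any dimension. This term comes from the number of ways in which a shortest path can avoid hubs, a freedom that the geometry removes.

## I. Introduction

A message meant for one particular part of a complex system has to be steered at every branch point it passes. Air travel gives a picture of the cost. Among the itineraries with fewest flights, the easiest to follow avoids the large airports, where there are many gates to choose from. Whether such an itinerary exists depends on the sizes of the airports, but also on how the flights are arranged. Our purpose is to calculate how much harder it is to find the way when links follow a geometry than when they are placed at random.

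The steering cost is the search information $S$ of Sneppen, Trusina, and Rosvall [1]. Rosvall, Grönlund, Minnhagen, and Sneppen [2] observed that $S/\log N$ is nearly independent of size. They also concluded from the real networks they examined that $S(\text{real})>S(\text{random, fixed degree})$; see also [3]. As far as we know, the published evidence for this inequality in scale-free networks is numerical.

Rigorous work has mostly concerned the length of shortest paths. For $2<\gamma<3$ it is asymptotically $2\ln\ln N/|\ln(\gamma-2)|$, both without geometry [4–6] and with it [7,8]. Closest to our analysis, van der Hofstad and Komjáthy [9] describe the number and the degrees of shortest paths in the configuration model. Their precision is a factor $\exp[(\ln N)^\theta]$, which is too coarse for the effect found here. Recent work on path multiplicity [10] and on routing tables in hyperbolic networks [11] concerns other quantities.

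In this paper we obtain $S$ to second order, for a geometric network and for its randomization. We borrow the familiar climb through nodes of rapidly growing degree [5,6]. The new task is to find the cheapest climb whose length is exactly the distance.

## II. Search information

We measure information in nats. With $k_j$ the degree of node $j$, the search information from $s$ to $t$ is defined by [1,2]

$$e^{-S(s\to t)}=\sum_{p}\frac1{k_s}\prod_{j\in p}\frac1{k_j-1}.\tag{1}$$

The sum is over shortest paths and the product is over their interior nodes. $S$ is the average of $S(s\to t)$ over ordered pairs of distinct nodes. Keeping only the largest term in Eq. (1) defines $S_u(s\to t)$. For any shortest path,

$$0\le S(s\to t)\le S_u(s\to t)\le\sum_{v\text{ on the path}}\ln k_v.\tag{2}$$

We fix $2<\gamma<3$ and write

$$\beta=\gamma-2,\quad b=\ln(1/\beta),\quad n=\ln N,\quad L=\ln n,\quad n_*=\frac n{1+\beta}.$$

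The letters $c,C$ denote positive constants that may change from line to line, and $N$ is large. Probabilities refer to the network together with a uniformly chosen pair $s\ne t$. The notation $O_P(\epsilon_N)$ means that the ratio to $\epsilon_N$ is bounded in probability.

Rare pairs could distort the average $S$, so we work at two precisions. For a large constant $A$, the *fine* setting is $\kappa=A\ln L$ and the *coarse* setting is $\kappa=AL$. In both we put $K=e^\kappa$ and $\phi=\kappa/(1-\beta)$. An event is *likely* if it fails with probability $O(K^{-1/2})$.

Let $S_0=O(n)$ and $\epsilon_N\ge1$. Suppose that, for some $p\ge1$ independent of $A$:

1. $|S(s\to t)-S_0|=O(\epsilon_N)$ is likely in the fine setting;
2. $|S(s\to t)-S_0|=O(L^p)$ is likely in the coarse setting;
3. with probability tending to one, $S(s\to t)\le n^p$ for all pairs.

On the last event the mean deviation is $O(\epsilon_N+L^{p-A/2}+n^{p-A/2})$. Taking $A>2p$ and using Markov's inequality gives $S=S_0+O_P(\epsilon_N)$. We will verify these three statements for each network.

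## III. Search information in model networks

The *geometric network* $G$ has the $N$ sites of a periodic $d$-dimensional cubic lattice as its nodes, for any fixed $d\ge1$. The nodes carry independent weights with $P(w_v\ge x)=x^{-1-\beta}$ for $x\ge1$. Two nodes are linked when

$$\rho(u,v):=\|u-v\|_\infty^d\le\nu\,w_uw_v.$$

Here $\nu\ge2^d$ is a constant, so $G$ is connected and all degrees are at least four. For $d=1$ this is the sharp-threshold circle, or hyperbolic, model of clustered scale-free networks [12,13], with evenly spaced nodes.

The *randomized network* $G^*$ has exactly the degrees of $G$. It is obtained by cutting every link into two stubs and pairing all stubs uniformly at random. Loops and parallel links are kept, and each stub counts as an exit in Eq. (1).

**Theorem.** *As $N\to\infty$,*

$$S(G)=\frac{\ln N}{3-\gamma}+O_P(L\ln L),\tag{3}$$

$$S(G^*)=\frac{\ln N}{3-\gamma}-\frac{(\ln\ln N)^2}{(3-\gamma)|\ln(\gamma-2)|}+O_P(L\ln^2L),\tag{4}$$

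*where $L=\ln\ln N$. The same expansions hold for a single random pair, and with $S_u$ in place of $S$. Equation (4) holds for the random pairing of any degree sequence that satisfies Eq. (5) below.*

The picture behind the proof is as follows. From each end, a shortest path climbs for about $L/b$ steps, and $\ln k$ grows by a factor of about $1/\beta$ per step. In $G^*$, several small nodes can do the work of one large node, because their links lead to unrelated places. The value of $\ln k$ at step $i$ can therefore range over a window of width roughly $\beta^{-i}$. This gives about $e^{L^2/b}$ degree profiles, and among so many there are unusually cheap paths. In $G$, small nodes reach only their own surroundings, and the profile is pinned.

We first record the properties of the degrees. For $x\ge1$, the number of sites $v$ with $\rho(u,v)\le x$ lies between $\min(x,N)$ and $3^dx$. Hence $k_v-1\ge\min(w_v,N)/2$. Given $w_v$, the degree $k_v$ is a sum of independent indicators with mean at most $Cw_v$. Chernoff's bound then gives $P(k_v\ge Cw_v+y)\le e^{-y}$ for a larger $C$.

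For each $\varepsilon>0$ there is consequently a constant $D$ such that, with probability at least $1-\varepsilon$,

$$\begin{aligned}&k_v\ge3\quad\text{for all }v,\\ &\#\{v:k_v\ge x\}\le DNx^{-1-\beta}\quad(x\ge1),\\ &\#\{v:k_v\ge x\}\ge D^{-1}Nx^{-1-\beta}\quad(1\le x\le e^{n_*}/D).\end{aligned}\tag{5}$$

The lower bound follows from Chernoff's bound for the weights at dyadic $x$. For the upper bound we use Daniels' theorem [14]: $N$ independent uniform variables $U_i$ satisfy $\#\{U_i\le u\}\le DNu$ for all $u$ with probability $1-1/D$. This controls the weights. The excesses $e_v=(k_v-Cw_v)_+$ are controlled by Markov's inequality, since $E\sum_ve^{e_v/2}\le2N$.

## IV. Hub avoidance

We now show, for any network, how a shortest path can be replaced by a cheap one of the same length. Give each node a *size* $\sigma_v\ge0$. Later this will be $\ln w_v$ in $G$ and $\ln k_v$ in $G^*$.

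Let $\ell$ be the distance from $s$ to $t$, and let $\mu_r$ be the largest size within $r$ steps of $s$. Primes denote the corresponding quantities for $t$. The *load* of a path leaving $s$ or $t$ is the sum, over its nodes, of the largest size met up to and including that node.

Consider three conditions, with (a) and (b) imposed at both $s$ and $t$.

**(a)** $\mu_0\le\kappa$, and $\mu_{r+1}\le(\mu_r+\kappa)/\beta$ for $r<\ell$.

**(b)** Let $0\le x\le n_*-\kappa$. Suppose that a path of at most $\ell$ steps from $s$ has all sizes at most $\beta x+(1+2/\beta)\kappa$, and ends at a node of size at least $\beta x+\kappa$. Then that node is within one step of a node with size in $[x,x+\kappa]$.

**(c)** Any two nodes whose sizes sum to at least $n+\kappa$ are within one step of each other.

**Lemma.** *Under (a)–(c), some shortest path consists of a part leaving $s$, a part leaving $t$, and one joining link, with total load at most $n/(1-\beta)+C\ell\kappa$.*

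*Proof.* The map $f(x)=(x-\kappa)/\beta$ has fixed point $\phi$. Define the nondecreasing sequence $\xi_0=\phi$, $\xi_{r+1}=f(\max(\xi_r,\mu_r))$. By (a),

$$\mu_r\le\xi_r+2\kappa/\beta,\qquad \beta\xi_{r+1}-2\kappa/\beta\le\xi_r\le\beta\xi_{r+1}+\kappa.\tag{6}$$

Every $r$-step path from $s$ therefore has load at most $\xi_r/(1-\beta)+C(r+1)\kappa$.

We claim that if $\phi<x\le\min(\xi_r,n_*-\kappa)$, then some path of at most $r$ steps reaches size at least $x$ with load at most $x/(1-\beta)+Cr\kappa$. Put $x_r=x$ and $x_j=\beta x_{j+1}+\kappa$, so that $\phi<x_0<\dots<x_r$. If $\mu_j<x_j$ for all $j<r$, induction would give $\xi_r<x$. Hence there is a least $i<r$ with $\mu_i\ge x_i$. We have $i\ge1$ because $\mu_0\le\kappa$, and (a) gives $\mu_i\le x_i+2\kappa/\beta$.

Walk by a shortest route to a node of size $\mu_i$, and then apply (b) successively with $x_{i+1},\dots,x_r$. The $j$th node has size at most $x_j+2\kappa/\beta$. Summing over $j$ proves the claim.

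Now consider the splits $m+m'=\ell-1$, and let $C'$ be a large constant. If some split has $\xi_m+\xi'_{m'}\le n+C'\kappa$, then every shortest path has the required load.

Otherwise all splits exceed this value. Choose the least $m$ with $\xi_m\ge\beta n_*+2\kappa$. It exists by the split $(\ell-1,0)$, and it is positive. The split $(m-1,m'+1)$ gives $\xi'_{m'+1}>n_*+(C'-2)\kappa$. By Eq. (6), $\xi'_{m'}\ge\beta n_*+2\kappa$ as well. It follows that

$$\min(\xi_m,n_*-\kappa)+\min(\xi'_{m'},n_*-\kappa)\ge n+\kappa.$$

Apply the claim at both ends, with targets satisfying $x+x'=n+\kappa$, and join the two parts by (c). The resulting walk has at most $\ell$ steps, so it is a shortest path. ∎

## V. Geometric networks

In this section $\sigma_v=\ln w_v$. We repeatedly use that the ends of an $r$-step path have $\rho$ at most $r^d$ times the largest $\rho$ of its links.

*Path length.* Choose $\eta>0$ with $(1+\eta)(\beta+\eta)<1$ and $(1+\eta)(1+\beta+\eta)<2$. Starting from $e\le x_0<\sqrt N$, put $x_{i+1}=x_i^{1+\eta}$ until $x_i\ge\sqrt N$. This takes $O(L)$ steps.

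Except with probability $e^{-x_i^\eta}$, there is a node $u_i$ of weight at least $x_i$ with $\rho(s,u_i)\le x_i^{1+\beta+\eta}$. Consecutive $u_i$ are within one step, since $2^dx_{i+1}^{1+\beta+\eta}\le\nu x_ix_{i+1}$. The first is at most $x_0^2$ lattice steps from $s$. The last is within one step of the last such node for $t$. Thus

$$P\big(\ell>C(L+x_0^2)\big)\le Ce^{-x_0^\eta}.$$

Taking $x_0=L^{1/2}$ in the fine setting and $x_0=L^{2/\eta}$ in the coarse setting shows that $\ell\le\Lambda$ is likely, where $\Lambda=CL$ and $\Lambda=CL^{4/\eta}$, respectively. In both cases $\Lambda^{d+1}\le K^{1/2}$ for large $A$. Taking $x_0=n^{2/\eta}$ bounds all distances by $Cn^{4/\eta}$ with probability tending to one. By Eq. (2), this gives statement 3 of Sec. II.

*Upper bound.* We check the conditions of the lemma. Condition (c) always holds, and $\mu_0\le\kappa$ is likely.

For (a), condition on the balls of radii up to $r<\Lambda$ about $s$ and on their weights. The remaining weights are independent, and each is conditioned only to lie below a threshold. A new node $v$ at step $r+1$ with $w_v\ge x\ge e^{\mu_r}$ must satisfy $\rho(s,v)\le\nu\Lambda^de^{\mu_r}w_v$. The expected number of such nodes is at most

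$$\sum_v\max\Big(x,\frac{\rho(s,v)}{\nu\Lambda^de^{\mu_r}}\Big)^{-1-\beta}\le C\Lambda^de^{\mu_r}x^{-\beta}.$$

For $x=e^{(\mu_r+\kappa)/\beta}$ this is $C\Lambda^d/K$. Summing over $r$ shows that (a) is likely.

For (b), round $x$ up to an integer $j$. Partition the lattice into boxes of at least $cKe^{(1+\beta)j}$ sites, within each of which $\rho\le Ke^{(1+\beta)j-1}$. A node of size at least $\beta x+\kappa$ is within one step of every node in its box with size in $[j,j+1]$. A given box lacks such a node with probability at most $e^{-cK}$.

The endpoint $v$ in (b) satisfies $\rho(s,v)\le K^Ce^{2\beta j}\le K^Ce^{(1+\beta)j}$. So only $K^C$ boxes matter for each $j$. The total failure probability is at most $nK^Ce^{-cK}$, and (b) is likely because $K\ge L^2$.

It remains to pass from weights to degrees. A union bound shows that, except with probability $C/K$,

$$k_v\le Cw_v+\kappa+2\ln[1+\rho(s,v)]\quad\text{for all }v,$$

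and likewise with $t$ in place of $s$. Suppose that $v$ is reached within $\Lambda$ steps and that the largest size met is $x$. Then $\rho(s,v)\le\nu\Lambda^de^{2x}$, and hence $\ln k_v\le x+\kappa$. The lemma and Eq. (2) now show that it is likely that

$$S_u(s\to t)\le\frac n{1-\beta}+C\Lambda\kappa.\tag{7}$$

*Lower bound.* We estimate a fractional moment of the sum in Eq. (1), a device familiar from disordered polymers [15]. It is likely that $\ell\le\Lambda$, that $\rho(s,t)\ge N/K$, and that all weights are at most $N$. We work on this event.

The *type* of a path $v_0,\dots,v_\ell$ is the sequence $j_i=\lfloor\sigma_{v_i}\rfloor$. Put $J=\sum_ij_i$. A shortest path has a link with $\rho\ge N/(K\Lambda^d)$. We therefore need only types with $\ell\le\Lambda$, all $j_i\le n$, and

$$j_a+j_{a+1}\ge n-2\kappa\quad\text{for some }a.$$

For each type fix the first such $a$.

Each path contributes at most $2^\ell e^{-(J-j_\ell)}$ to Eq. (1). Let $Z$ be the sum of these bounds over all paths of a given type from $s$ to $t$. Given $v_{i-1}$, there are at most $Ce^{j_{i-1}+j_i}$ possible sites for $v_i$. Each has the right weight with probability at most $e^{-(1+\beta)j_i}$. Averaging over the pair gives

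$$E Z\le C^\ell N^{-1}e^{-\beta J}.\tag{8}$$

Next we bound the probability that the type occurs at all. Let $r_0<\dots<r_p$ be the successive strict records of $j_0,\dots,j_a$. Put $z_0=-\beta r_0$ and $z_q=r_{q-1}-\beta r_q$. Then

$$(1-\beta)\sum_qr_q=r_p+\sum_qz_q.$$

Do the same for $j_\ell,\dots,j_{a+1}$. Let $J_0$ be the sum of the entries that are not records. With sums over $z$ taken over both ends,

$$J\ge\frac{n-2\kappa+\sum z}{1-\beta}+J_0.\tag{9}$$

For $q\ge1$, the node that sets the record $r_q$ has $\rho\le C\Lambda^de^{r_{q-1}+r_q}$ from its end of the path. The expected number of sites there with the required weight is at most $C\Lambda^de^{z_q}$. For $q=0$, the end node has the required weight with probability at most $e^{z_0}$. The nodes of a path are distinct, so their weights are independent. A union bound over the locations of the records with $z_q<0$ gives

$$P(Z>0)\le(C\Lambda^d)^{\ell+1}\exp\Big(-\sum_{z<0}|z|\Big).\tag{10}$$

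Take $\theta=(1-\beta)/2$. Hölder's inequality gives $EZ^\theta\le P(Z>0)^{1-\theta}(EZ)^\theta$. Inserting Eqs. (8)–(10), a positive $z$ contributes $e^{-\beta z/2}$ and a negative one contributes $e^{-|z|/2}$. Hence

$$EZ^\theta\le(C\Lambda^d)^{\ell+1}KN^{-1/2}\exp\Big(-\frac\beta2\sum|z|-\beta\theta J_0\Big).$$

We now sum over types. There are at most $\Lambda^22^{\Lambda+1}$ choices of $\ell$, $a$, and the record positions, and at most $(n+1)^2$ choices of the two last records. Working backward, the sum over each earlier record is bounded by a constant, because of the factor $e^{-\beta|z|/2}$. The same holds for each remaining entry, because of the factor $e^{-\beta\theta J_0}$.

The total is at most $KN^{-1/2}e^{C\Lambda\ln\Lambda}$. Since $(\sum Z)^\theta\le\sum Z^\theta$, Markov's inequality shows that it is likely that

$$S(s\to t)\ge\frac n{1-\beta}-C(\Lambda\ln\Lambda+\kappa).\tag{11}$$

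Equations (7) and (11) give statements 1 and 2 of Sec. II with $\epsilon_N=L\ln L$. This proves Eq. (3).

## VI. Randomized networks

We now fix degrees satisfying Eq. (5), and let constants depend on $D$. The size of a node is $\sigma_v=\ln k_v\le n_*+C$, and the number $M$ of links is of order $N$.

By Eq. (5), at most $CNe^{-\beta x}$ stubs belong to nodes of size at least $x$. There is also a constant $\lambda$ with the following property. For $0\le x\le n_*-C$, the *class* $x$, consisting of the nodes with size in $[x,x+\lambda)$, has at least $cNe^{-(1+\beta)x}$ members.

We reveal the pairing by *exposing* the partner of one stub at a time. Two estimates will be used throughout.

First, two disjoint sets $U,U'$ of unpaired stubs satisfy

$$P(\text{no link between }U\text{ and }U')\le e^{-|U||U'|/4M}.\tag{12}$$

Indeed, exhausting $U$ takes at least $|U|/2$ exposures, and each hits $U'$ with probability at least $|U'|/2M$ until one succeeds.

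Second, suppose that $Z$ stubs are exposed while at most half of all stubs are paired. Some partner has degree above $x$ with probability at most $CZx^{-\beta}$. The partner degrees below $x$ have total mean at most $CZx^{1-\beta}$. So the total partner degree exceeds $x$ with probability at most $CZx^{-\beta}$. Writing $e^{Y_r}$ for the total degree within $r$ steps of $s$, we obtain

$$P\big(Y_{r+1}>(Y_r+z)/\beta\mid\text{past}\big)\le Ce^{-z},\tag{13}$$

as long as the explored total degree is $o(N)$.

*Coarse upper bound.* Here $\kappa=AL$. Equation (12) and a union bound over nodes and integer classes give (b) and (c), with failure probability $N^Ce^{-cK}$. In fact (b) holds for every node of size at least $\beta x+\kappa$.

The diameter is $O(L)$, as in [16], and we include the short argument. Explore breadth first from any node for $n^2e^{2\beta\phi}=n^{O(1)}$ exposures, stopping at a node of size at least $2\phi$. Two cycles are closed with probability at most $N^{-2+o(1)}$. With at most one cycle, the unpaired stubs never run out, and their number at least doubles at every level but one. The depth reached is therefore $O(L)$. No large node is met during these exposures with probability at most $e^{-cn^2}$.

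From size $2\phi$, repeated use of (b) reaches size $(n+\kappa)/2$ in $O(L)$ steps, and (c) completes the path. Thus the diameter is $O(L)$ except with probability $N^{-1+o(1)}$. This gives statement 3 of Sec. II.

To check (a), fix an integer $x\le n_*-\kappa+1$. Explore from $s$ until a node of size at least $x$ appears or the total degree exceeds $Ke^x$. Each exposure ends this process with probability at least $ce^{-\beta x}$. It adds on average at most $Ce^{(1-\beta)x}$ to the total degree of smaller nodes. That total therefore has mean at most $Ce^x$.

By Markov's inequality and a union bound over $x$, it is likely that $Y_r\le\mu_r+\kappa+1$ whenever $\mu_r\le n_*-\kappa$. Equation (13) then gives $\mu_{r+1}\le(\mu_r+3\kappa)/\beta$. For larger $\mu_r$ this bound is automatic, and $\mu_0\le\kappa$ is likely. The lemma, with $3\kappa$ in place of $\kappa$, shows that $S_u(s\to t)\le n/(1-\beta)+O(L^2)$ is likely.

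*Counting cheap paths.* Consider paths of length $\ell=O(L)$ whose $i$th interior node has size at most $u_i$, where $u_i\ge1$. A sequence of nodes can be joined in $k_sk_t\prod k_j(k_j-1)$ ways, each present with probability at most $M^{-\ell}$. Equation (5) gives $\sum_{\sigma_v\le u}k_v^{1+\beta}\le CNu$. Hence

$$E\sum_{\text{paths}}\prod_j(k_j-1)^{-(1-\beta)}\le\frac CN\prod_{i=1}^{\ell-1}(Cu_i).\tag{14}$$

If all shortest paths obey the size restrictions, the sum on the left is at least $e^{-(1-\beta)S(s\to t)}$, by subadditivity of $x^{1-\beta}$. Take $u_i=n$, sum over $\ell\le CL$, and apply Markov's inequality. We find that $S(s\to t)\ge n/(1-\beta)-O(L^2)$ is likely in the coarse setting. This completes statement 2.

For the rest of the section we use the fine setting, $\kappa=A\ln L$.

*Early growth.* Put $R=\lceil\ln^2L\rceil$. Couple the first $R$ levels about $s$ and $t$ to two independent branching processes, by drawing stubs with replacement. While the total degree is below $N^{1/4}$, the coupling fails with probability $O(N^{-1/2})$. Under the coupling the two balls are disjoint trees.

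Let $e^{y_r}$ be the number of outgoing stubs at level $r$, and put $E_r=\beta y_{r+1}-y_r$. Given the past, and provided that $y_r\le\sqrt n$,

$$P(|E_r|\ge z)\le Ce^{-z}\quad(z\ge0),\qquad P(E_r\ge z)\ge ce^{-z}\quad(0\le z\le\sqrt n).\tag{15}$$

The upper tail is bounded as in Eq. (13). The other two bounds come from the largest of the $e^{y_r}$ offspring numbers. If $y_r$ ever exceeds $\sqrt n$, we continue with independent two-sided exponential variables $E_r$, so that Eq. (15) always applies.

Except with probability $O(R/K)$, we have $y_0\le\kappa$ and $|E_r|\le\kappa$ for all $r<R$. Then $y_r\le C\kappa\beta^{-r}=n^{o(1)}$, so the modification is never used. Since $y_r\ge r\ln2$, the process passes $2\phi$ within $O(\kappa)$ levels. After that, $y_r-\phi$ grows by a factor of at least $1/\beta$ per level. Therefore

$$\ln y_R=bR+O(\kappa).\tag{16}$$

We also need to know that $y_R$ does not concentrate. This replaces the assumption of no point masses made in [9]. For any constant $C'$ and any $x$, we claim that

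$$P(|y_R-x|\le C'\kappa)=O(R/K).\tag{17}$$

If this event occurs and all $|E_r|\le\kappa$, then $|y_r-\beta^{R-r}x|\le C''\kappa$ at every level $r\le R$, where $C''=C'+1/(1-\beta)$. Choose $B=O(\ln\kappa)$ with $C''\kappa\beta^B\le1/4$. Given the process up to level $r$, the condition at level $r+B$ confines

$$U=\sum_{j<B}\beta^jE_{r+j}$$

to an interval of length $1/2$.

By Eq. (15), $U\le z_0$ has conditional probability at least $1/2$ for a large constant $z_0$. The event $U\ge z_0+1$ has conditional probability at least $c$: require $E_r\ge2z_0+1$ and that the remaining terms sum to at most $z_0$ in absolute value. The interval misses one of these two events. All the conditions therefore hold with probability at most $(1-c)^{\lfloor R/B\rfloor}=o(1/K)$, which proves Eq. (17).

Put $p_i=\beta^{-i}y_R$ and $p'_i=\beta^{-i}y'_R$. For each pair of indices, apply Eq. (17) to the end with the larger index, conditioning on the other end. For any constant $C_1$, it is then likely that

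$$|p_i+p'_{i'}-n|>C_1\kappa(\beta^{-i}+\beta^{-i'})\quad\text{for all }0\le i,i'\le2L/b.\tag{18}$$

From now on we condition on two balls having all these properties.

*The distance.* Starting from $(i,i')=(0,0)$, repeatedly increase the index of the smaller of $p_i$ and $p'_{i'}$. Stop at the first pair $(h,h')$ with $p_h+p'_{h'}\ge n$. By Eq. (16),

$$\beta\le p_h/p'_{h'}\le1/\beta,\qquad p_h+p'_{h'}\le n/\beta,\qquad h,h'=L/b-R+O(\kappa).$$

Grow the two balls in this order. In a tree with degrees at least three, $Y_R\le y_R+\ln3$. Equation (13) with $z=\kappa$ then gives $Y_{R+i}\le p_i+2\phi\beta^{-i}$, and similarly at $t$.

For large $C_1$, Eq. (18) makes the product of the two total degrees at most $N/K$ at every stage before $(h,h')$. Each such stage links the balls with probability at most $C/K$. There are $O(L)$ stages, so it is likely that

$$\ell\ge\ell_*:=2R+h+h'+1=2L/b+O(\kappa).\tag{19}$$

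*A cheap path of length $\ell_*$.* We start again from the two balls of radius $R$. The failure probabilities below are simply added to that of Eq. (19).

Put $\Delta=\beta^{-h}+\beta^{-h'}$. Then $\Delta=n^{1-o(1)}$ and $\kappa\Delta=o(n)$. By Eq. (18), $p_h+p'_{h'}\ge n+C_1\kappa\Delta$, and each of the two terms is at least a fraction $\beta/(1+\beta)$ of their sum. Let $C_0$ be a large constant and choose $C_1$ much larger. The numbers $\min(p_h-C_0\kappa\Delta,\,n_*-\kappa\Delta)$ and $\min(p'_{h'}-C_0\kappa\Delta,\,n_*-\kappa\Delta)$ are then at least $\beta n_*+2\kappa\Delta$, and their sum is at least $n+\kappa$.

We can therefore choose targets with $x+x'=n+\kappa$ and

$$\beta n_*\le x\le n_*-\kappa\Delta,\qquad\beta^hx\le y_R-C_0\kappa,\tag{20}$$

and similarly for $x'$. We describe the construction at $s$.

For a parameter $a$ to be fixed shortly, put

$$\tau_i=\beta^{-i}(a-i/L)-a,\qquad I_0=\{0\},\qquad I_i=\lambda\mathbb Z\cap[\tau_i,\ \tau_i+\beta^{-i}/L+\lambda]\quad(1\le i\le h).$$

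The set $I_i$ has at least $g_i=\max(1,\beta^{-i}/\lambda L)$ elements. For a small constant $c_0$, let $H_i=\prod_{j<i}(c_0g_j)$. Then

$$-C\ln L\le\ln H_i\le CL^2,\qquad\ln H_h=\frac{L^2}{2b}+O(LR).\tag{21}$$

Fix $a$ by the equation $y_R+(1-\beta)\tau_h+\ln H_h=x$. Since $\beta^h=n^{-1+o(1)}$, this gives

$$(1-\beta)a=\beta^hx+O(1).\tag{22}$$

In particular $a$ is of order $y_R$ and tends to infinity.

A stub at level $R+i$ is labeled by the sum of the classes of the nodes beyond level $R$ on its path. We use only the classes in $\lambda\mathbb Z$, which are disjoint. For every label $\tau\in I_i$ we aim to reserve $\lceil Q_i(\tau)\rceil$ unpaired stubs, where

$$Q_i(\tau)=H_i\,e^{y_R+(1-\beta)\tau}.$$

For $i=0$ these are all the outgoing stubs of the ball.

To advance one level, expose the reserved stubs. Suppose that a stub of label $\tau$ lands on an untouched node of class $\tau'-\tau$, with $\tau'\in I_{i+1}$. The other stubs of that node receive the label $\tau'$. We reserve them as they appear, until the quota is filled.

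We first show that the construction does not obstruct itself. Put $X=\max(x,x')$. The classes used are positive because $a\to\infty$. By Eqs. (21) and (22), counting both ends:

- every class used is at most $X+O(\Delta)$;
- the number of reserved stubs is at most $e^{X+O(\Delta)}$;
- the number $W$ of exposures is at most $e^{\beta X+O(\Delta)}$.

Equation (20) gives $We^{X+O(\Delta)}/N\le e^{-\Delta}$. This bounds the probability that any exposure lands on a reserved stub.

Class $\sigma$ has at least $cNe^{-(1+\beta)\sigma}$ nodes and receives on average at most $CWe^{-\beta\sigma}$ exposures. So a quarter of it is touched with probability at most $CWe^\sigma/N\le Ce^{-\Delta}$. The initial balls contain $N^{o(1)}$ nodes of degree $N^{o(1)}$, a negligible part of any class. We stop if a reserved stub is hit or a quarter of a class in use is touched. This has probability at most $Cne^{-\Delta}$.

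Until then, each exposure lands on an untouched node of class $\sigma$ with conditional probability at least $ce^{-\beta\sigma}$. For $\tau\in I_i$ and $\tau'\in I_{i+1}$, the definitions give $\tau-\beta\tau'\ge-(1-\beta)a-\lambda$. By Eqs. (20)–(22), for large $C_0$,

$$Q_i(\tau)e^{-\beta(\tau'-\tau)}\ge H_i\,e^{y_R-(1-\beta)a-\lambda}\ge K.$$

By Chernoff's bound, there are at least $(c/2)Q_i(\tau)e^{-\beta(\tau'-\tau)}$ such landings, except with probability $e^{-cK}$. Only $e^{O(L)}$ triples $(i,\tau,\tau')$ occur, so it is likely that this holds for all of them.

Each landing supplies at least $e^{\tau'-\tau}/2$ stubs. The label $\tau$ thus contributes at least $(c/4)H_ie^{y_R+(1-\beta)\tau'}$ stubs to the label $\tau'$. This amount *does not depend on $\tau$*, which is the source of the gain. Summing over the at least $g_i$ labels in $I_i$ fills the quota $Q_{i+1}(\tau')$, with $c_0=c/4$.

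At the last level, the smallest label is at most $\tau_h+\lambda$ and has at least $e^x$ stubs. The other end likewise has at least $e^{x'}$ stubs. By Eq. (12), these two sets are linked except with probability $e^{-cK}$. We obtain a path of length $\ell_*$, which is a shortest path by Eq. (19).

Since $y_r\le\beta y_{r+1}+\kappa$, the sizes on its first $R$ levels sum to at most $y_R/(1-\beta)+O(R\kappa)$. The next $h$ sizes sum to at most $\tau_h+\lambda(h+1)$. The part at $s$ therefore costs at most $(x-\ln H_h)/(1-\beta)+O(L)$. Adding the two ends and using Eq. (21), it is likely that

$$S_u(s\to t)\le\frac{n-L^2/b}{1-\beta}+O(L\ln^2L).\tag{23}$$

*No cheaper paths.* Equation (13) with $z=\kappa$ shows that it is likely that every node within $r$ steps of $s$ or $t$ has size at most $C\kappa\beta^{-r}$. Once this bound exceeds $n-\kappa$ it is automatic, so only $O(L)$ levels need to be checked. We may thus take $u_i=C\kappa\beta^{-\min(i,\ell-i)}$ in Eq. (14).

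The path just constructed gives $\ell\le2L/b+O(\kappa)$. For all such lengths,

$$\sum_i\ln(Cu_i)\le\frac{b\ell^2}4+O(L\ln\kappa)\le\frac{L^2}b+O(L\kappa).$$

Summing Eq. (14) over these lengths and applying Markov's inequality, it is likely that

$$S(s\to t)\ge\frac{n-L^2/b}{1-\beta}-O(L\ln L).\tag{24}$$

Equations (23) and (24) give statement 1 of Sec. II, and hence Eq. (4) for every degree sequence satisfying Eq. (5). The degrees of $G$ satisfy Eq. (5) with probability arbitrarily close to one. In both networks the upper bounds were proved for $S_u$ and the lower bounds for $S$, so the expansions hold for both quantities. This completes the proof of the theorem. ∎

## VII. Conclusion

We have compared the cost of following shortest paths in a clustered scale-free network with the cost after its links are reshuffled. For $2<\gamma<3$, in every dimension and with probability tending to one,

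$$S(\text{geometric})-S(\text{random, fixed degree})=\big(1+o(1)\big)\frac{(\ln\ln N)^2}{(3-\gamma)|\ln(\gamma-2)|}>0.$$

For these networks, the inequality observed in [2] is thus a theorem with an explicit gap. The gap is the same for the cheapest single shortest path, so it does not come from adding up degenerate paths. The ratio $S/\ln N$ tends to $1/(3-\gamma)$ in both networks. Asymptotically it reflects the degree exponent, while the geometric organization appears only in the next term.

The result is asymptotic, and since $\ln\ln N$ is small for real networks, it is not a numerical prediction at their sizes. We have used a sharp linking rule and have kept parallel links in the randomized network. Soft linking rules and randomization restricted to simple graphs remain to be treated.
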